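\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diag}{diag}

\title[Non-equilibrium energy fluctuations]{Non-equilibrium energy fluctuations between standard diffusion and fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the harmonic Bernardin--Stoltz model with two conservative noises. The first preserves energy and volume. The second, of intensity $\gamma_n$, preserves only energy. Bernardin, Gon\c calves, Jara and Simon found the limit of the energy fluctuation field in equilibrium, for Brownian noises and $\gamma_n=a/n$. We prove a law of large numbers and a functional central limit theorem out of equilibrium. They hold for every bounded temperature profile, in all regimes from $\gamma_n=0$ to $\gamma_n$ of order one, and for Brownian as well as Poissonian noises, for which tightness was left open even in equilibrium. The initial law is a product measure with only four moments. In the superdiffusive regimes the limit is an Ornstein--Uhlenbeck process whose noise depends non-locally on the temperature, in a way that no Dirichlet form of jump type reproduces.
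\end{abstract}

\maketitle

\section{Introduction}

One-dimensional chains of oscillators that conserve momentum are expected to transport energy faster than diffusively. This is understood rigorously for harmonic chains in which a conservative noise stands in for the nonlinearity \cite{BBO}: their mean energy profile follows a fractional heat equation \cite{JKO,KO}. The simplest system of this kind is the model of Bernardin and Stoltz \cite{BS}, whose conserved quantities are called energy and volume. Its equilibrium energy correlation function converges to the kernel of a totally asymmetric $3/2$-stable process \cite{BGJ}. A second noise, which destroys volume conservation, restores normal diffusion if its intensity $\gamma_n$ is large enough \cite{BGJSS}. Here $1/n$ is the mesh of the lattice.

Our starting point is the theorem of Bernardin, Gon\c calves, Jara and Simon \cite[Theorem 2.5]{BGJS}. For $\gamma_n=a/n$, Brownian noises and a stationary initial law, it states that the energy fluctuation field converges to an Ornstein--Uhlenbeck process. The drift of that process is a L\'evy generator interpolating between the two behaviours. The authors note that other powers of $n$ can be treated in the same way. For Poissonian noises, convergence of the field had been asserted without proof in \cite[Remark 2.2]{BGJ}. In \cite{BGJS} convergence of the finite-dimensional distributions is conjectured, and the question whether tightness holds is left open.

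Later limit theorems for the energy field of this model, with a weak Hamiltonian part \cite{BGJ2} or a weak anharmonicity \cite{BGJS2,GH}, also concern equilibrium. Much less is known away from it. Gon\c calves, Hayashi and Mangi \cite{GHM} weaken the Hamiltonian part and work on the diffusive scale. They obtain hydrodynamic limits and study volume fluctuations, and they list energy correlations as an open problem. Laws of large numbers for the energy are known for some diffusive harmonic chains \cite{B07,Simon,KOS}. The most recent of these works, by Komorowski, Olla and Simon, names the superdiffusive case as a further direction. Non-equilibrium fluctuating hydrodynamics for a diffusive chain is discussed in \cite{BKLL}. We know of no earlier non-equilibrium central limit theorem for the energy of a superdiffusive chain.

\subsection*{Energy fluctuations}

We start the system from independent centered variables with a bounded temperature profile $T_0$. We let $\gamma_n\ge0$ be any bounded sequence, and we let each noise be Brownian or Poissonian. On the appropriate time scale, the empirical energy converges to the solution of $\partial_tT=\mc L^\star T$. The fluctuations around the mean converge, as a process, to the solution of
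\[
d\mc E_t(\vp)=\mc E_t(\mc L\vp)\,dt+d\mc M_t(\vp),\qquad d\la\mc M(\vp)\ra_t=\Gamma_{T_t}(\vp)\,dt .
\]
If $n\gamma_n\to\infty$, then $\mc L=D\Delta$ and $\Gamma_T(\vp)=4D\int T^2(\vp')^2$. If $n\gamma_n\to a<\infty$, then $\mc L$ is the operator of \cite{BGJS} and
\begin{equation}\label{eq:Gamma}
\Gamma_T(\vp)=\frac4\pi\iint_{\bb R^2}\rho(k)\;T(u)\;(\mc K_k^\star T)(u)\;\big(\mc K_k\vp-\vp\big)^2(u)\,du\,dk .
\end{equation}
Here $\rho(k)$ is the damping rate of a long wave of wave number $k$, and $\mc K_k$ is the average over its exponentially distributed free path. The factor $T(u)$ is the temperature of the short waves at $u$. The factor $\mc K^\star_kT(u)$ is the temperature of the long wave, which has collected its energy over a macroscopic distance. The two coincide in equilibrium, so the equilibrium theory does not determine \eqref{eq:Gamma}.

The precise statement is Theorem \ref{thm:main}. When $\gamma_n=0$, local Gibbs states also carry a volume profile, and Theorem \ref{thm:vol} covers these. The linearity of the dynamics is used throughout, and we prove nothing about anharmonic chains.

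\subsection*{A sketch of the proof}

Following \cite{BGJ,BGJS}, we add to the energy field a quadratic correction supported at a mesoscopic distance from the diagonal. We construct it directly on the lattice, which treats all regimes at once. Three further ingredients are needed.

The first is an a priori bound. Given the noise, the evolution is an orthogonal map, and this controls the moments of linear observables. The idea was used for Gaussian initial laws in \cite{B12,Simon}. We combine it with the dissipation of the Hilbert--Schmidt norm, and find that every quadratic observable fluctuates, up to a constant, no more than in equilibrium. No pointwise estimate of four-point functions is needed.

The second is a maximal inequality for quadratic observables. Applied to a dyadic decomposition of the correction, it gives tightness in the presence of jumps and under a fourth moment assumption.

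The third is the limit of the quadratic variation. When $\gamma_n\to0$, it is a sum of products of a local energy and the energy of a long wave packet. We compute the latter by following the packet backwards in time. When $\gamma_n$ does not vanish, we use instead a classification of stationary states in the spirit of \cite{FFL,BS}.

Section \ref{sec:prel} contains the model and the results. Section \ref{sec:mart} gives the moment bounds and the martingale decomposition. Sections \ref{sec:tight} and \ref{sec:char} prove tightness and identify the limit. The correction is constructed in Appendix \ref{app:corr}, and the quadratic variation is computed in Appendix \ref{app:qv}.

\section{Preliminaries}\label{sec:prel}

\subsection{The model}

On $\bb R^{\bb Z}$, write $\partial_x=\partial/\partial\om_x$ and consider the vector fields
\begin{align*}
\mc X_x&=(\om_{x+1}-\om_x)\partial_{x-1}+(\om_{x-1}-\om_{x+1})\partial_x+(\om_x-\om_{x-1})\partial_{x+1},\\
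\mc Y_x&=\om_{x+1}\partial_x-\om_x\partial_{x+1}.
\end{align*}
Fix $\lambda>0$ and let
\[
\mc L_n=\mc A+\lambda\mc S_1+\gamma_n\mc S_2,\qquad \mc A=\sum_x(\om_{x+1}-\om_{x-1})\partial_x=\sum_x\mc Y_x .
\]
Each noise has a Brownian version, as in \cite{BGJS}, and a Poissonian version, as in \cite{BGJSS}:
\begin{align*}
\mc S_1f&=\sum_x\mc X_x^2f&&\text{or}&\mc S_1f(\om)&=\sum_x\big[f(\om^{x,x+1})-f(\om)\big],\\
\mc S_2f&=\sum_x\mc Y_x^2f&&\text{or}&\mc S_2f(\om)&=\sum_x\big[f(\om^{x})-f(\om)\big].
\end{align*}
In $\om^{x,x+1}$ the coordinates $x$ and $x+1$ are exchanged, and in $\om^x$ the sign of $\om_x$ is flipped. All four combinations are allowed. We put $\iota_i=1$ if $\mc S_i$ is Brownian and $\iota_i=0$ otherwise. We put $\kappa=6\lambda$ if $\iota_1=1$ and $\kappa=\lambda$ otherwise.

We assume that $\gamma_n\ge0$ and
\begin{equation}\label{eq:gamma}
\gamma_n\to\gamma\in[0,\infty),\qquad n\gamma_n\to a\in[0,\infty].
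\end{equation}
Every bounded sequence satisfies this along subsequences. Define
\[
\ve=\begin{cases}n^{-1/2}&\text{if }a<\infty,\\ \sqrt{\gamma_n}&\text{if }a=\infty,\ \gamma=0,\\ 1&\text{if }\gamma>0,\end{cases}
\qquad\qquad\theta=n^2\ve .
\]
We always take $n$ large, so that $\ve^2\asymp\gamma_n+1/n$. We denote by $\om(t)=\om^n(t)$ the process generated by $\theta\mc L_n$ on a fixed time interval $[0,t_*]$. Its construction is recalled in Section \ref{ssec:obs}.

\subsection{Fluctuation fields}

We make two assumptions on the initial law.
\begin{itemize}
\item[(H1)] For each $n$ the variables $\om^n_x(0)$, $x\in\bb Z$, are independent and centered. The family $\{\om^n_x(0)^4\}_{n,x}$ is uniformly integrable.
\item[(H2)] The functions $u\mapsto\E[\om^n_{\lfloor nu\rfloor}(0)^2]$ converge in $L^1_{\rm loc}(\bb R)$ to some $T_0$. The functions $u\mapsto{\rm Var}(\om^n_{\lfloor nu\rfloor}(0)^2)$ converge weakly-$*$ in $L^\infty(\bb R)$ to some $\chi_0$.
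\end{itemize}
Any bounded measurable $T_0\ge0$ can occur, for instance a step. Local Gibbs states are the Gaussian case, in which $\chi_0=2T_0^2$. The energy fluctuation field is
\[
\mc E^n_t(\vp)=\frac1{\sqrt n}\sum_{x\in\bb Z}\big(\om_x(t)^2-\E[\om_x(t)^2]\big)\,\vp\big(\tfrac xn\big),\qquad\vp\in\mc S(\bb R).
\]

\subsection{The limiting Ornstein--Uhlenbeck process}

Let $\widehat\vp(\xi)=\int e^{-\ii\xi u}\vp(u)\,du$. We define $\mc L$ by $\widehat{\mc L\vp}=\sigma\widehat\vp$, with $\sigma$ as follows.

If $a<\infty$, we use the principal square root and set
\[
\sigma(\xi)=-\frac{\xi^2}{\sqrt{\kappa(2a+\ii\xi)}},\qquad\rho(k)=\kappa k^2+2a,\qquad
\mc K_k\vp(u)=\int_0^\infty\rho(k)e^{-\rho(k)y}\vp(u-y)\,dy .
\]
We define $\Gamma_T$ by \eqref{eq:Gamma}, where $\star$ denotes the adjoint in $L^2(\bb R)$. Since $\sigma(\xi)=-\frac1\pi\int\frac{\xi^2\,dk}{\rho(k)+\ii\xi}$, we have $\mc L\vp=\frac1\pi\int[\rho(k)(\mc K_k\vp-\vp)+\vp']\,dk$. Thus $\mc L$ generates a L\'evy process.

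If $a=\infty$, we set $\sigma(\xi)=-D\xi^2$ and $\Gamma_T(\vp)=4D\int T^2(\vp')^2du$. For $\gamma=0$ the constant is $D=(2\kappa)^{-1/2}$. For $\gamma>0$ it is
\begin{equation}\label{eq:D}
D=(1+\iota_1)\kappa+2\iota_2\gamma+\sup_{h\in\ell^2(\bb N)}\big\{4h(1)-\mathfrak d_\gamma(h)\big\},
\end{equation}
where $\bb N=\{1,2,\dots\}$, $\nabla h(d)=h(d+1)-h(d)$, $|\cdot|$ is the $\ell^2$ norm, and
\[
\mathfrak d_\gamma(h)=4\kappa|\nabla h|^2-4\iota_1\lambda|\nabla^2h|^2+8\gamma|h|^2+4\iota_2\gamma|h(1)|^2\ \ge\ 4\lambda|\nabla h|^2+8\gamma|h|^2 .
\]
For two Poissonian noises this gives $D=\lambda+(\gamma+\sqrt{\gamma^2+2\lambda\gamma})^{-1}$.

In all cases let $P_t=e^{t\mc L}$ and $T_t=P_t^\star T_0$. Since ${\rm Re}\,\sigma(\xi)\le-c|\xi|^{3/2}$ for $|\xi|\ge1$, the operator $P_t$ is a convolution with a probability density for $t>0$. Hence $T_t(u)$ is bounded, and uniformly continuous on $[t_0,t_*]\times\bb R$ for each $t_0>0$. We write $\Gamma_T(\cdot,\cdot)$ for the symmetric bilinear form of $\Gamma_T$. By Plancherel's theorem,
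\begin{equation}\label{eq:fd}
\Gamma_T(\vp)\le4\|T\|_\infty^2\la\vp,-\mc L\vp\ra,\qquad\text{with equality if $T$ is constant.}
\end{equation}

\begin{theorem}\label{thm:main}
Let each noise be Brownian or Poissonian, and assume \eqref{eq:gamma}, {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}
\item For every $t\in[0,t_*]$ and $\vp\in\mc S(\bb R)$, the variable $\frac1n\sum_x\om_x(t)^2\vp(\frac xn)$ converges to $\int T_t\vp\,du$ in $L^2(\bb P)$.
\item The processes $\mc E^n$ converge in law in the Skorokhod space $D([0,t_*],\mc S'(\bb R))$. The limit is the continuous centered Gaussian process such that, for $s\le t$,
\begin{equation}\label{eq:cov}
\E\big[\mc E_s(\psi)\mc E_t(\vp)\big]=\int_{\bb R}\chi_0\,P_s\psi\,P_t\vp\,du+\int_0^s\Gamma_{T_r}\big(P_{s-r}\psi,P_{t-r}\vp\big)\,dr .
\end{equation}
\end{enumerate}
\end{theorem}

For $\gamma_n>0$ the invariant Gibbs measures are centered, as in (H1). For $\gamma_n=0$ they may have any mean.

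\begin{theorem}\label{thm:vol}
Let $\gamma_n=0$ for all $n$. Let $\mathfrak v$ be a bounded function with $\mathfrak v',\mathfrak v''\in L^2(\bb R)$, and suppose that the variables $\om^n_x(0)-\mathfrak v(\frac xn)$ satisfy {\rm(H1)} and {\rm(H2)}. Then both conclusions of Theorem \ref{thm:main} hold with $\om_x(t)$ replaced by $\om_x(t)-\E[\om_x(t)]$.
\end{theorem}

\begin{remark}
Take Brownian noises, $\gamma_n=a/n$ and the Gibbs measure at temperature $\beta^{-1}$. By \eqref{eq:fd}, the covariance \eqref{eq:cov} equals $2\beta^{-2}\la\psi,P_{t-s}\vp\ra$, and we recover the theorem of \cite{BGJS}. The bracket of the martingale is then $4\beta^{-2}t\la\vp,-\mc L\vp\ra$. This value is forced by stationarity, and the prefactor $2\beta^{-2}$ printed for the bracket in the arXiv version of \cite{BGJS} should be read as $4\beta^{-2}$.
\end{remark}

\begin{remark}
The order of the moment in (H1) is optimal. For identically distributed initial variables with infinite fourth moment, $\mc E^n_0$ is not tight.
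\end{remark}

\begin{remark}
For particles performing L\'evy flights, the covariance of the noise has the form $\iint(\vp(u)-\vp(u'))^2c(du,du')$ with a positive measure $c$; see \cite{BH}. The associated bilinear form is nonpositive on pairs of nonnegative functions with disjoint supports. Now take a nonzero $T\ge0$ supported in $[0,1]$, and nonzero $\vp,\psi\ge0$ with disjoint supports in $(-\infty,0)$. Then \eqref{eq:Gamma} gives $\Gamma_T(\vp,\psi)>0$, and this persists if a small constant is added to $T$. So in general no choice of $c$ reproduces \eqref{eq:Gamma}.
\end{remark}

\section{Martingale decompositions}\label{sec:mart}

We write $\|F\|$ for the Hilbert--Schmidt norm of a matrix and $\|\cdot\|_q$ for the norm of $L^q(\bb P)$. The Sobolev spaces on $\bb R$ are denoted by $\bb H^k$, and $\bb H^\infty=\bigcap_k\bb H^k$. The space $\bb H^\infty$ is preserved by $\mc L$ and $P_t$. Constants $C$ do not depend on $n$.

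\subsection{Linear and quadratic observables}\label{ssec:obs}

Let $(A\om)_x=\om_{x+1}-\om_{x-1}$ and $\Lambda_z=\{z-1,z,z+1\}$. We index the noises by $j=(i,z)\in\{1,2\}\times\bb Z$. The rate $r_j=r_i$ is $\lambda$ for $i=1$ and $\gamma_n$ for $i=2$. To each $j$ we attach a matrix $B_j$ supported in $\Lambda_z\times\Lambda_z$. In the Brownian case, $B_j\om$ is the vector field $\mc X_z$ or $\mc Y_z$, and $B_j^\top=-B_j$. In the Poissonian case, $I-\sqrt2B_j$ is the exchange or the flip, so that $B_j^\top=B_j$ and $B_j^2=\sqrt2B_j$. The matrices $B_{1,z}$ vanish on constant vectors. The matrix $R=\sum_jr_jB_j^\top B_j$ is a convolution, with symbol $\widehat R(k)=2\gamma_n+\kappa k^2+O(k^4)$.

The process solves
\begin{equation}\label{eq:sde}
d\om(t)=\theta(A-R)\om(t)\,dt+\sum_jB_j\om(t-)\,dN_j(t).
\end{equation}
The $N_j$ are independent martingales with $\la N_j\ra_t=2\theta r_jt$. Each is a Brownian motion, or $-\sqrt2$ times a compensated Poisson process. The coefficients of \eqref{eq:sde} are bounded linear maps for the norm $(\sum_xe^{-|x|}\om_x^2)^{1/2}$, so the solution exists and is unique. By Gronwall's lemma it is the $L^2$ limit of the finite systems in which only the $\mc Y_x$ in $\mc A$ and the $B_j$ supported in a large box are kept. For these systems $\om(t)=O_t\om(0)$, where $O_t$ is a random orthogonal matrix independent of $\om(0)$.

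For a symmetric matrix $F$ with summable entries, put
\[
Q_t(F)=\la\om(t),F\om(t)\ra,\qquad\bar Q_t(F)=Q_t(F)-\E[Q_t(F)].
\]
It\^o's formula gives
\begin{equation}\label{eq:ito}
dQ_t(F)=\theta Q_t(\bb LF)\,dt+\sum_jQ_{t-}(\delta_jF)\,dN_j(t),
\end{equation}
where
\[
\delta_jF=FB_j+B_j^\top F-\sqrt2(1-\iota_i)B_jFB_j,\qquad\bb LF=[F,A]+\bb SF,\qquad\bb S=-\sum_jr_j\delta_j^\star\delta_j .
\]
Here adjoints refer to the Hilbert--Schmidt product. The operator $\bb L$ has finite range and bounded coefficients, and
\begin{equation}\label{eq:diss}
-\la F,\bb LF\ra=\mc D(F):=\sum_jr_j\|\delta_jF\|^2 .
\end{equation}
The matrix $\delta_jF$ is symmetric. It is supported on the rows and columns indexed by $\Lambda_z$, and depends only on those rows and columns of $F$. In particular its rank is at most six. Finally, $\delta_jI=0$.

\subsection{Moment bounds}

\begin{lemma}\label{lem:mom}
Let $q\in\{2,4\}$. Suppose that the $\om_x(0)$ are independent and centered, and that $m_q:=\sup_x\|\om_x(0)\|^2_{2q}<\infty$. Then, for $t\le t_*$,
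\begin{align}
\|\la g,\om(t)\ra\|_{2q}^2&\le Cm_q|g|^2,\label{eq:lin}\\
\|\bar Q_t(F)\|_q&\le Cm_q\|F\|,\label{eq:quad}\\
\Big\|\sup_{t\le t_*}|\bar Q_t(F)|\Big\|_q&\le Cm_q\Big(\|F\|+\|F\|^{1-1/q}\,\|\theta\bb LF\|^{1/q}\Big).\label{eq:max}
\end{align}
\end{lemma}

\begin{proof}
At $t=0$, \eqref{eq:lin} follows from the Burkholder and Minkowski inequalities. So does \eqref{eq:quad}, because $\bar Q_0(F)$ is the sum over $x$ of the martingale differences
\[
F_{xx}(\om_x^2-\E[\om_x^2])+2\om_x\sum_{y<x}F_{xy}\om_y .
\]
In a finite box, $\la g,\om(t)\ra=\la O_t^\top g,\om(0)\ra$ and $|O_t^\top g|=|g|$. Conditioning on $O_t$ and using Fatou's lemma, we obtain \eqref{eq:lin} for all $t$. Diagonalizing $\delta_jF$, which has bounded rank, we deduce
\begin{equation}\label{eq:rank}
\|Q_t(\delta_jF)\|_q\le Cm_q\|\delta_jF\| .
\end{equation}

Let $F_s$ be deterministic matrices, indexed by a time interval, such that
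\begin{equation}\label{eq:adm}
\|F_s\|\le1,\qquad\theta\int\mc D(F_s)\,ds\le1,
\end{equation}
and let $M=\sum_j\int Q_{s-}(\delta_jF_s)\,dN_j$. By \eqref{eq:rank} and Minkowski's inequality, $\|\la M\ra\|_{q/2}\le Cm_q^2$. Moreover,
\begin{equation}\label{eq:jumps}
\E\sum_s|\Delta M_s|^q\le Cm_q^q\,\theta\int\sum_jr_j\|\delta_jF_s\|^q\,ds .
\end{equation}
This is at most $Cm_q^q$, since $\|\delta_jF_s\|\le C$. The Burkholder--Rosenthal inequality $\E\sup|M|^q\le C\,\E[\la M\ra^{q/2}+\sum|\Delta M|^q]$ now gives $\|\sup|M|\|_q\le Cm_q$.

Assume $\|F\|=1$ and take $F_s=e^{(t-s)\theta\bb L}F$. By \eqref{eq:diss}, $\frac d{ds}\|F_s\|^2=2\theta\mc D(F_s)$, so \eqref{eq:adm} holds on $[0,t]$. Since $\bar Q_t(F)=\bar Q_0(F_0)+M_t$, we get \eqref{eq:quad}.

For \eqref{eq:max}, split $[0,t_*]$ into $N=1+\lfloor t_*\|\theta\bb LF\|\rfloor$ equal intervals. On each of them $F_s\equiv F$ satisfies \eqref{eq:adm}. By \eqref{eq:ito} and \eqref{eq:quad}, the supremum of $|\bar Q_t(F)|$ over one interval has $L^q$ norm at most $Cm_q$. Summing the $q$-th powers gives the bound $Cm_qN^{1/q}$.
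\end{proof}

By density, $\bar Q_t(F)$ is defined as a c\`adl\`ag process for every symmetric Hilbert--Schmidt matrix $F$. Lemma \ref{lem:mom} and the centered form of \eqref{eq:ito} extend to such $F$. In particular,
\[
\mc E^n_t(\vp)=\bar Q_t(\Phi(\vp)),\qquad\Phi(\vp):=n^{-1/2}\diag\big(\vp(\tfrac xn)\big),
\]
makes sense for all $\vp\in\bb H^\infty$.

\subsection{Martingale decomposition for the energy}

The next result is proved in Appendix \ref{app:corr}.

\begin{proposition}\label{prop:corr}
For $\vp\in\bb H^\infty$ there is a real symmetric matrix $H(\vp)$, depending on $n$ and linear in $\vp$, with the following properties.
\begin{enumerate}
\item The matrix $F(\vp)=\Phi(\vp)+H(\vp)$ satisfies
\[
\|\theta\bb LF(\vp)\|\le C\|\vp\|_{\bb H^3},\qquad\lim_{n\to\infty}\|\theta\bb LF(\vp)-\Phi(\mc L\vp)\|=0 .
\]
\item We have $H(\vp)=\sum_{l\ge0}G_l$, where the $G_l$ are real symmetric and
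\[
\|G_l\|\le C2^{-l}n^{-1/4}\|\vp\|_{\bb H^3},\qquad\|G_l\|\,\|\theta\bb LG_l\|\le C2^{-l}\|\vp\|_{\bb H^3}^2 .
\]
\end{enumerate}
\end{proposition}

Applying \eqref{eq:ito} to $F=F(\vp)$, and writing $H=H(\vp)$, we obtain
\begin{equation}\label{eq:dec}
\mc E^n_t(\vp)=\mc E^n_0(\vp)+\int_0^t\mc E^n_s(\mc L\vp)\,ds+\mc M^n_t(\vp)+\mc R^n_t(\vp),
\end{equation}
where
\begin{align*}
\mc M^n_t(\vp)&=\sum_j\int_0^tQ_{s-}(\delta_jF)\,dN_j(s),\\
\mc R^n_t(\vp)&=\bar Q_0(H)-\bar Q_t(H)+\int_0^t\bar Q_s\big(\theta\bb LF-\Phi(\mc L\vp)\big)\,ds .
\end{align*}
By \eqref{eq:diss} and Proposition \ref{prop:corr},
\begin{equation}\label{eq:DF}
\theta\mc D(F)\le C\|\vp\|^2_{\bb H^3},\qquad\theta\mc D(F)\to\la\vp,-\mc L\vp\ra .
\end{equation}

\subsection{The covariance matrix}

Let $C_t(x,y)=\E[\om_x(t)\om_y(t)]$ and
\[
\mathfrak e_z(t)=\max_{x,y\in\Lambda_z}\big|C_t(x,y)-T_t(\tfrac zn)\one_{x=y}\big| .
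\]
By \eqref{eq:lin}, $\mathfrak e_z(t)$ is uniformly bounded.

\begin{lemma}\label{lem:cov}
Under {\rm(H1)} and {\rm(H2)}, for all $L,t_0>0$,
\[
\lim_{n\to\infty}\ \sup_{t_0\le t\le t_*}\ \frac1n\sum_{|z|\le Ln}\mathfrak e_z(t)=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ito}, $C_t=\bb U_tC_0$, where $\bb U_t=e^{t\theta\bb L^\star}$ acts on matrices with bounded entries. The map $\bb U_t$ fixes $I$ and contracts the Hilbert--Schmidt norm. It sends nonnegative diagonal matrices to positive semidefinite ones, since the images are covariance matrices.

The reflection $x\mapsto-x$ exchanges $\bb L$ with $\bb L^\star$, and $\mc L$ with $\mc L^\star$. So Proposition \ref{prop:corr} holds for the adjoints, with matrices $\check F(\psi)$. For $\psi\in\bb H^\infty$ and $\psi_t=P_t^\star\psi$,
\[
\bb U_t\check F(\psi)-\check F(\psi_t)=\int_0^t\bb U_{t-s}\big[\theta\bb L^\star\check F(\psi_s)-\check F(\mc L^\star\psi_s)\big]\,ds .
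\]
By dominated convergence, $\sup_{t\le t_*}\|\bb U_t\Phi(\psi)-\Phi(\psi_t)\|\to0$. Let $[\psi]_n$ be the sequence of the averages of $\psi$ over the cells $[\frac xn,\frac{x+1}n)$. By contraction and density, if $u\mapsto d^n_{\lfloor nu\rfloor}$ converges to $\psi$ in $L^2(\bb R)$, then
\begin{equation}\label{eq:trotter}
\sup_{t\le t_*}\ \frac1n\big\|\bb U_t\diag(d^n)-\diag[P_t^\star\psi]_n\big\|^2\to0 .
\end{equation}

Let $\phi=\one_{[-M,M]}$. Split the diagonal matrix $C_0$ as $C'+C''$, where $C'$ keeps the sites $|x|\le Mn$. Then \eqref{eq:trotter} applies to $C'$, with $\psi=\phi T_0$. If $K$ bounds the entries of $C_0$, then in the sense of quadratic forms
\[
0\le\bb U_tC''\le K\big(I-\bb U_t\diag(\phi(\tfrac xn))\big).
\]
An entry of a positive semidefinite matrix is bounded by the mean of the two corresponding diagonal entries. We also have $0\le T_t-P_t^\star(\phi T_0)\le K(1-P_t^\star\phi)$. Using \eqref{eq:trotter} for $\phi$, and the uniform continuity of $T$, we bound the upper limit in the statement by
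\[
C\sup_{t\le t_*}\int_{-L-1}^{L+1}(1-P_t^\star\phi)\,du .
\]
This tends to zero as $M\to\infty$.
\end{proof}

Part (1) of Theorem \ref{thm:main} follows from Lemma \ref{lem:cov} and \eqref{eq:quad}.

\subsection{Convergence of quadratic variations}

We say that the initial data are \emph{bounded} if $|\om^n_x(0)|\le C$ almost surely, for all $n$ and $x$. The next result is proved in Appendix \ref{app:qv}.

\begin{proposition}\label{prop:qv}
Assume {\rm(H1)}, {\rm(H2)} and bounded initial data. For $\vp\in\bb H^\infty$ and $t\le t_*$,
\[
\la\mc M^n(\vp)\ra_t=2\theta\int_0^t\sum_jr_jQ_s(\delta_jF)^2\,ds\ \longrightarrow\ \int_0^t\Gamma_{T_s}(\vp)\,ds\qquad\text{in }L^1(\bb P).
\]
\end{proposition}

\section{Tightness}\label{sec:tight}

By Mitoma's theorem \cite{Mit}, a sequence in $D([0,t_*],\mc S'(\bb R))$ is tight if its evaluations at each test function are tight. We show that $\mc E^n(\vp)$ is \emph{$C$-tight}, that is, tight with continuous limit points.

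\subsection{Bounded initial data}\label{ssec:bdd}

Apply \eqref{eq:max} with $q=4$ to each $G_l$ and sum over $l$. This gives $\|\sup_t|\bar Q_t(H)|\|_4\le Cn^{-1/8}$. Together with \eqref{eq:quad} and Proposition \ref{prop:corr}(1), it shows that
\begin{equation}\label{eq:R}
\Big\|\sup_{t\le t_*}|\mc R^n_t(\vp)|\Big\|_2\to0 .
\end{equation}
By \eqref{eq:quad}, the integral term in \eqref{eq:dec} has a $\frac12$-H\"older norm bounded in $L^2(\bb P)$, so it is $C$-tight.

For the martingale, note that $\sup_j\|\delta_jF\|\le C(n^{-1/2}+\|H\|)\le Cn^{-1/4}$. By \eqref{eq:jumps} and \eqref{eq:DF},
\[
\E\sum_{s\le t_*}|\Delta\mc M^n_s(\vp)|^4\le Cn^{-1/2}.
\]
We use the martingale central limit theorem \cite[Theorem 7.1.4]{EK} in the following form. Consider vector martingales started at zero, whose largest jump tends to zero in $L^2$. Suppose their predictable brackets are continuous and converge in probability, at each time, to a continuous deterministic function. Then they converge in law to the continuous Gaussian martingale with that bracket.

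By Proposition \ref{prop:qv} and polarization, the $\mc M^n(\vp)$ therefore converge, jointly for finitely many $\vp\in\bb H^\infty$, to continuous Gaussian martingales with
\begin{equation}\label{eq:Mlim}
\la\mc M(\vp),\mc M(\psi)\ra_t=\int_0^t\Gamma_{T_s}(\vp,\psi)\,ds .
\end{equation}
Hence $\mc E^n(\vp)$ is $C$-tight.

\subsection{General initial data}\label{ssec:trunc}

Apply \eqref{eq:max} with $q=2$ to $F$ and to each $G_l$. For all independent centered initial data, we obtain
\begin{equation}\label{eq:unif}
\Big\|\sup_{t\le t_*}|\mc E^n_t(\vp)|\Big\|_2\le Cm_2\|\vp\|_{\bb H^3}.
\end{equation}

Assume (H1) and (H2). For $M>0$ define
\[
\om^M_x(0)=\om_x(0)\one_{|\om_x(0)|\le M}-\E\big[\om_x(0)\one_{|\om_x(0)|\le M}\big]+c_x\varsigma_x .
\]
The $\varsigma_x$ are new independent symmetric signs, and $c_x\ge0$ is chosen so that $\om^M_x(0)$ has the same variance as $\om_x(0)$. These data are bounded. By uniform integrability, $\sup_{n,x}\|\om_x(0)-\om^M_x(0)\|_4\le\eta_M$ for some positive numbers $\eta_M\to0$.

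Run both systems with the same noise, and put
\[
\om^\pm=\eta_M^{1/2}(\om+\om^M)\pm\eta_M^{-1/2}(\om-\om^M).
\]
Both $\om^+$ and $\om^-$ solve \eqref{eq:sde}. Their initial data are independent and centered, with $m_2\le C\eta_M$. Moreover $4(\om_x^2-(\om^M_x)^2)=(\om_x^+)^2-(\om_x^-)^2$. So \eqref{eq:unif} shows that the field $\mc E^{n,M}$ of $\om^M$ satisfies
\begin{equation}\label{eq:approx}
\sup_n\Big\|\sup_{t\le t_*}|\mc E^n_t(\vp)-\mc E^{n,M}_t(\vp)|\Big\|_2\le C\eta_M .
\end{equation}
Since $\mc E^{n,M}(\vp)$ is $C$-tight for each $M$, so is $\mc E^n(\vp)$.

\section{Characterization of limit points}\label{sec:char}

\subsection{Proof of Theorem \ref{thm:main}}

It remains to identify the finite-dimensional distributions. Suppose first that the data are bounded. By Lindeberg's theorem and (H2), the variables $\mc E^n_0(\vp)$, $\vp\in\bb H^\infty$, converge jointly to centered Gaussian variables with covariance $\int\chi_0\vp\psi$. The martingale argument of Section \ref{ssec:bdd} is unchanged if $\bb P$ is multiplied by uniformly bounded densities that depend only on $\om^n(0)$. Hence $\mc E^n_0$ and $\mc M^n$ converge jointly, to independent limits.

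By \eqref{eq:dec}, \eqref{eq:DF} and \eqref{eq:R},
\begin{equation}\label{eq:incr}
\|\mc E^n_s(\psi)-\mc E^n_r(\psi)\|_2\le C|s-r|^{1/2}\|\psi\|_{\bb H^3}+o(1),
\end{equation}
uniformly in $r$ and $s$. Fix $t$ and $N$, and let $t_l=lt/N$ and $\vp_l=P_{t-t_l}\vp$. Then $\vp_l-\vp_{l-1}=-\frac tN\mc L\vp_l+O(N^{-2})$ in every $\bb H^k$. By \eqref{eq:dec}, the difference $\mc E^n_{t_l}(\vp_l)-\mc E^n_{t_{l-1}}(\vp_{l-1})$ equals
\[
(\mc M^n_{t_l}-\mc M^n_{t_{l-1}})(\vp_l)+\int_{t_{l-1}}^{t_l}(\mc E^n_s-\mc E^n_{t_{l-1}})(\mc L\vp_l)\,ds
\]
up to an error $O(N^{-2})+o(1)$ in $L^2(\bb P)$. Summing over $l$ and using \eqref{eq:incr}, we get
\[
\limsup_{n\to\infty}\Big\|\mc E^n_t(\vp)-\mc E^n_0(P_t\vp)-\sum_{l=1}^N(\mc M^n_{t_l}-\mc M^n_{t_{l-1}})(\vp_l)\Big\|_2\le CN^{-1/2}.
\]
For finitely many pairs $(t,\vp)$, the approximating variables have a jointly Gaussian limit as $n\to\infty$. By \eqref{eq:Mlim} and \eqref{eq:fd}, its covariance tends to \eqref{eq:cov} as $N\to\infty$.

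For general data we use \eqref{eq:approx}. The truncated data have the same profile $T_0$. Every subsequence has a further subsequence along which they satisfy (H2), with a profile $\chi_0^M$ such that $\|\chi_0^M-\chi_0\|_\infty\le C\eta_M$. Letting $M\to\infty$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:vol}}

Now $\theta=n^{3/2}$ and only the noises $j=(1,z)$ act, so we index them by $z$. Write $\bar\om=\E[\om]$, $\tilde\om=\om-\bar\om$ and $b_z=B_z\bar\om$. Let $V=\|\mathfrak v'\|_{\bb H^1}$, and redefine $m_q=V^2+\sup_x\|\tilde\om_x(0)\|_{2q}^2$. The semigroup $e^{t\theta(A-R)}$ contracts $\ell^2$ and commutes with $\nabla$. Together with $|\nabla\bar\om|_\infty^2\le2|\nabla\bar\om||\nabla^2\bar\om|$, this gives at all times
\begin{equation}\label{eq:mean}
\sup_z|b_z|\le CV/n,\qquad\theta|R\bar\om|\le CV .
\end{equation}

\emph{Linear observables.} By linearity $\tilde\om=\om^c+\zeta$, where $\om^c$ solves \eqref{eq:sde} from $\tilde\om(0)$, and $\bar\om+\zeta$ solves it from $\bar\om(0)$. Let $g$ have finite support, and let $g(s)$ solve \eqref{eq:sde} from $g$, with $-A$ in place of $A$. In a finite box, $O_t^\top g$ has the law of $g(t)$. Passing to the limit, we see that $|g(s)|\le|g|$, and that $\la g,\zeta(t)\ra$ has the law of the increment over $[0,t]$ of the martingale $\la g(s),\bar\om(t-s)\ra$. By \eqref{eq:mean}, its bracket is at most $CV^2n^{-1/2}|g|^2$ and its jumps are at most $CV|g|/n$. Therefore
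\begin{equation}\label{eq:zeta}
\|\la g,\zeta(t)\ra\|_8\le CVn^{-1/4}|g| .
\end{equation}
In particular \eqref{eq:lin}, \eqref{eq:rank} and Lemma \ref{lem:cov} hold for $\tilde\om$.

\emph{Quadratic observables.} The process $\tilde\om$ solves \eqref{eq:sde} with the extra term $\sum_zb_z\,dN_z$. For $\la\tilde\om,F\tilde\om\ra$, this adds three terms to \eqref{eq:ito}. The first is deterministic and disappears on centering. The second is $\sum_zY_z\,dN_z$, where
\[
Y_z=\big\la Fb_z,\ 2\tilde\om-\sqrt2(1-\iota_1)(2B_z\tilde\om+b_z)\big\ra,\qquad
\theta\sum_z\|Y_z\|_q^2\le Cm_q^2\,n^{-1/2}\|F\|^2 .
\]
The third is $4\la w,\tilde\om\ra\,dt$, where $w=\theta\lambda\sum_zB_z^\top Fb_z$.

To bound $w$, let $c_z=F_{zz}-F_{z,z+1}$ and $\Delta_z=\|\delta_{z-1}F\|+\|\delta_zF\|$. Consider a symmetric matrix on $\Lambda_z$ that commutes with every $B_y$ supported in $\Lambda_z$. It is a linear combination of the identity $I$ and the matrix $J$ whose entries are all equal to one. Hence the restriction of $F$ to $\Lambda_z\times\Lambda_z$ is $c_zI+F_{z,z+1}J+O(\Delta_z)$. It follows that
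\[
|c_z-c_{z-1}|\le C\Delta_z,\qquad B_z^\top Fb_z=c_zB_z^\top b_z+O(\Delta_z|b_z|),
\]
with an error supported in $\Lambda_z$. Thus $w_x=\theta c_x(R\bar\om)_x+O(\theta Vn^{-1}\sum_{z\in\Lambda_x}\Delta_z)$, and \eqref{eq:mean} yields
\[
|w|\le CV\Big(\max_{x,y}|F_{xy}|+n^{-1/4}\big(\theta\mc D(F)\big)^{1/2}\Big).
\]

\emph{Conclusion.} Under \eqref{eq:adm}, the supremum in time of the two new random terms has $L^q$ norm at most
\[
Cm_q\Big(n^{-1/4}+\sup_{s,x,y}|(F_s)_{xy}|\Big).
\]
So the proof of Lemma \ref{lem:mom} applies to $\tilde\om$. For $F=F(\vp)$ this bound tends to zero, so the new terms can be included in $\mc R^n$. By \eqref{eq:zeta} and \eqref{eq:DF}, replacing $\tilde\om$ by $\om^c$ in the bracket of $\mc M^n$ costs $o(1)$ in $L^1$. Hence Proposition \ref{prop:qv} holds for $\tilde\om$. The rest of the proof of Theorem \ref{thm:main} now applies. In Section \ref{ssec:trunc} we truncate $\tilde\om(0)$ and keep the mean. Then $\om^\pm$ have volume profile $2\eta_M^{1/2}\mathfrak v$, so again $m_2\le C\eta_M$. \qed

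\appendix

\section{Fourier transforms and the correction}\label{app:corr}

\subsection{Reduction to a half-line}

By translation invariance, $\bb L$ acts on matrices $e^{\ii p(x+y)/2}f(y-x)$, with $f$ even, through an operator $\bb L_p$ applied to $f$. With $s_p=2\sin(p/2)$,
\[
\bb L_pf(d)=-\ii s_p\big(f(d+1)+f(d-1)\big)+\bb S_pf(d).
\]
The band matrix $\bb S_p$ is smooth in $p$. It is even in $p$, because the noises are invariant under $x\mapsto-x$. Thus $\bb S_p=\bb S_0+O(p^2)$ in operator norm.

For real $f$ and $F_{xy}=f(y-x)$ we have $-\la f,\bb S_0f\ra_{\ell^2(\bb Z)}=\sum_ir_i\|\delta_{i,0}F\|^2$. With norms taken over $d\ge1$, the quantity $\|\delta_{i,0}F\|^2$ equals $4|\nabla f|^2$ for the exchange, $8|f|^2$ for the flip, and $8|f|^2+4f(1)^2$ for $\mc Y_0$. For $\mc X_0$, writing $a_d=\nabla f(d)$, it equals
\[
12a_1^2+4\sum_{d\ge1}\big(a_d^2+a_{d+1}^2+(a_d+a_{d+1})^2\big)=24|\nabla f|^2-4|\nabla^2f|^2 ,
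\]
where the first term comes from the block $\Lambda_0\times\Lambda_0$. So $-\la f,\bb S_0f\ra=\mathfrak d_{\gamma_n}(f)$, which does not involve $f(0)$.

We identify $h\in\ell^2(\bb N)$ with its even extension vanishing at $0$. Let $(\cdot,\cdot)$ be the Hermitian product of $\ell^2(\bb N)$, and let $\one_d$ be the indicator of $d$. Let $L_ph$ and $\beta_p$ be the restrictions to $\bb N$ of $\bb L_ph$ and $\bb L_p\one_0$. We have shown that
\begin{align}
-(L_ph,w)&=\tfrac12\mathfrak d_{\gamma_n}(h,w)+\ii s_p\big[2(h,w)-(\nabla h,\nabla w)-h(1)\bar w(1)\big]+O(p^2|h||w|),\label{eq:form}\\
(\beta_p,w)&=-\ii s_p\bar w(1)+O(p^2|w|_\infty),\label{eq:source}\\
\bb L_ph(0)&=-2\ii s_ph(1)+O(p^2|h|_\infty).\label{eq:diag}
\end{align}
In addition,
\begin{equation}\label{eq:D0}
\bb L_p\one_0(0)=-\sum_ir_i\|\delta_{i,0}\diag(e^{\ii px})\|^2=-p^2\big[(1+\iota_1)\kappa+2\iota_2\gamma_n\big]+O(p^4).
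\end{equation}
For $\eta>0$ let $|h|_\eta^2=|\nabla h|^2+\eta^2|h|^2$. Summing the increments of $|h(d)|^2$ gives
\begin{equation}\label{eq:sob}
|h|_\infty^2\le2|h||\nabla h|\le\eta^{-1}|h|_\eta^2 .
\end{equation}

\begin{lemma}\label{lem:LM}
There is $p_0\in(0,\pi)$ such that the following holds for $0<|p|\le p_0$, $\mu\ge0$ and $\eta^2=\mu+\gamma_n+|p|$. We have $|((\mu-L_p)h,h)|\ge c|h|_\eta^2$, and $h_{p,\mu}=(\mu-L_p)^{-1}\beta_p$ satisfies $|h_{p,\mu}|_\eta\le C|p|\eta^{-1/2}$.
\end{lemma}

\begin{proof}
Let $Z=((\mu-L_p)h,h)$. By \eqref{eq:form} and $|h(1)|\le|h|$,
\[
{\rm Re}\,Z+|{\rm Im}\,Z|\ge(2\lambda-|p|)|\nabla h|^2+(\mu+4\gamma_n+|s_p|-Cp^2)|h|^2 .
\]
This proves the first claim, and the Lax--Milgram lemma gives invertibility. The second claim follows from \eqref{eq:source} and \eqref{eq:sob}.
\end{proof}

For other values of $p$ we set $h_{p,\mu}=0$. Let $h_p=h_{p,0}$. For $|p|\le p_0$ the construction gives
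\[
\bb L_p(\one_0+h_p)=\sigma_n(p)\one_0,\qquad\sigma_n(p)=\bb L_p\one_0(0)+\bb L_ph_p(0).
\]
From now on $p=\xi/n$ and $\la\xi\ra=1+|\xi|$. Put $\ve_l=2^l\ve$, $\mu_0=0$, and $\mu_l=\ve_l^2$ for $l\ge1$. Since $\gamma_n+|p|\ge c\ve^2\min(1,|\xi|)$, Lemma \ref{lem:LM} and \eqref{eq:sob} show that $h=h_{p,\mu_l}$ satisfies
\begin{equation}\label{eq:hb}
\ve_l^{3/2}|h|+\ve_l|h|_\infty+\ve_l^{1/2}|\nabla h|\le C\la\xi\ra/n,\qquad l\ge0 .
\end{equation}

\subsection{Asymptotics}

When $\gamma=0$, we let $(\alpha,b)=\lim(\gamma_n\ve^{-2},n^{-1}\ve^{-2})$. This is $(a,1)$ if $a<\infty$, and $(1,0)$ if $a=\infty$. For $\xi\ne0$ we define
\[
f_\xi(v)=-\frac{\ii\xi}{2\kappa\zeta}\,e^{-\zeta|v|},\qquad\zeta=\sqrt{(2\alpha+\ii b\xi)/\kappa}.
\]
Up to normalization, this is the profile used in \cite{BGJS}. When $\gamma>0$, we let $h_*$ be the maximizer in \eqref{eq:D}.

\begin{lemma}\label{lem:asym}
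Fix $\xi\ne0$. If $\gamma=0$, then $h^0(d)=(n\ve)^{-1}f_\xi(\ve d)$ satisfies $|h_p-h^0|_\ve=o(\theta^{-1/2})$. If $\gamma>0$, then $nh_p\to-\ii\xi h_*$ in $\ell^2(\bb N)$. In both cases $\theta\sigma_n(p)\to\sigma(\xi)$.
\end{lemma}

\begin{proof}
Let $\gamma=0$. Take $w$ with $|w|_\ve=1$, so that $|w|\le\ve^{-1}$ and $|w|_\infty\le\ve^{-1/2}$. The quantities $\ve|h^0|$, $\ve^{1/2}|h^0|_\infty$, $|\nabla h^0|$ and $\ve^{-1}|\nabla^2h^0|$ are all $O(\theta^{-1/2})$. Since $\gamma_n+|p|=O(\ve^2)$, \eqref{eq:form} gives
\[
-(L_ph^0,w)=2\kappa(\nabla h^0,\nabla w)+(4\gamma_n+2\ii s_p)(h^0,w)+O(\ve\theta^{-1/2}).
\]
We sum by parts in the first term. As $2\kappa f_\xi'(0^+)=\ii\xi$, the boundary term is $-n^{-1}(\ii\xi+O(\ve))\bar w(1)$. By \eqref{eq:source} this equals $(\beta_p,w)+O(\ve\theta^{-1/2})$. The bulk term is
\[
\big[-4\kappa(\cosh(\ve\zeta)-1)+4\gamma_n+2\ii s_p\big](h^0,w)=o(\ve^2)\,|h^0||w|=o(\theta^{-1/2}).
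\]
Hence $(L_p(h_p-h^0),w)=o(\theta^{-1/2})$, uniformly in $w$. As $\gamma_n+|p|\asymp\ve^2$, Lemma \ref{lem:LM} gives the first claim. Then \eqref{eq:sob} gives $n\ve h_p(1)\to f_\xi(0)$. By \eqref{eq:diag} and \eqref{eq:D0}, $\theta\sigma_n(p)\to-2\ii\xi f_\xi(0)=\sigma(\xi)$.

Let $\gamma>0$. Then $-L_p$ converges in norm to the invertible operator with form $\frac12\mathfrak d_\gamma$, which maps $h_*$ to $\one_1$. Also $n\beta_p\to-\ii\xi\one_1$, so $nh_p\to-\ii\xi h_*$. The supremum in \eqref{eq:D} equals $2h_*(1)$, and \eqref{eq:diag} and \eqref{eq:D0} give $n^2\sigma_n(p)\to-D\xi^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:corr}}

Let $\widehat\vp_n(\xi)=\frac1n\sum_xe^{-\ii\xi x/n}\vp(\frac xn)$ for $|\xi|\le\pi n$, and $\widehat\vp_n(\xi)=0$ otherwise. By Poisson summation and the Cauchy--Schwarz inequality,
\[
\|\la\xi\ra^2(\widehat\vp_n-\widehat\vp)\|_{L^2}\le Cn^{-1}\|\vp\|_{\bb H^3}.
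\]
Define
\begin{equation}\label{eq:F}
F(\vp)=n^{-1/2}\int\widehat\vp_n(\xi)F^\xi\,\frac{d\xi}{2\pi},\qquad F^\xi_{xy}=e^{\ii p(x+y)/2}(\one_0+h_p)(y-x).
\end{equation}
The part $\one_0$ gives $\Phi(\vp)$, and the part $h_p$ defines $H(\vp)$. The matrix is real because $h_{-p}=\bar h_p$. If $\one_0+h_p$ is replaced by any even sequence $g_p$, the squared norm of the resulting matrix is $\int|\widehat\vp_n|^2|g_p|^2_{\ell^2(\bb Z)}\frac{d\xi}{2\pi}$.

We have $\theta|\bb L_p(\one_0+h_p)|\le C\la\xi\ra^2$. For $|p|\le p_0$ this follows from \eqref{eq:diag}, \eqref{eq:D0} and \eqref{eq:hb}. For $|p|>p_0$ it follows from $\theta\le Cn^2\le C\xi^2$. Lemma \ref{lem:asym} and dominated convergence now prove (1).

Let $G_l$ be the matrix obtained from $g=h_{p,\mu_l}-h_{p,\mu_{l+1}}$. By \eqref{eq:hb}, $|g|\le C\la\xi\ra n^{-1}\ve_l^{-3/2}$, and the $G_l$ sum to $H(\vp)$. Moreover,
\[
L_pg=\mu_lh_{p,\mu_l}-\mu_{l+1}h_{p,\mu_{l+1}},\qquad|\bb L_pg(0)|\le C|p||g|\le C\la\xi\ra\ve^2|g| .
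\]
Therefore $|\bb L_pg|\le C\la\xi\ra^2n^{-1}\ve_l^{1/2}$. Since $n^{-1}\ve^{-3/2}\le Cn^{-1/4}$ and $\theta n^{-2}\ve_l^{-1}=2^{-l}$, this proves (2). \qed

\section{Convergence of quadratic variations}\label{app:qv}

We prove Proposition \ref{prop:qv}. Throughout, the initial data are bounded, $F=F(\vp)$, and $(\tau_z\om)_x=\om_{z+x}$.

We pass from a fixed $\xi$ to the matrix $F$ by the following observation. Let $y^n_\xi$ be elements of a Hilbert space $\mc H$, with norms at most $C\la\xi\ra^2$, which converge to $y_\xi$ for each $\xi\ne0$. Then
\begin{equation}\label{eq:transfer}
\int e^{\ii\xi\lfloor nu\rfloor/n}\,\widehat\vp_n(\xi)y^n_\xi\,\frac{d\xi}{2\pi}\ \longrightarrow\ \int e^{\ii\xi u}\,\widehat\vp(\xi)y_\xi\,\frac{d\xi}{2\pi}\qquad\text{in }L^2(du;\mc H).
\end{equation}
Indeed, the norms converge by Plancherel's theorem, and the Fourier transforms converge locally in $L^2$.

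\subsection{The case $\gamma=0$}

If $a=\infty$, we put $\rho(k)=\kappa k^2+2$ and $\mc K_k=I$. Then, for every $a$,
\[
\rho(k)=\kappa k^2+2\alpha,\qquad\mc K_k^\star T(u)=\int_0^\infty2\rho(k)e^{-2\rho(k)s}\,T(u+2bs)\,ds .
\]
For arrays $J^n\in\ell^2(\bb Z^2)$, we write $J^n\rightsquigarrow g$ if the step functions $(n/\ve)^{1/2}J^n_{\lfloor nu\rfloor,\lfloor v/\ve\rfloor}$ converge to $g(u,v)$ in $L^2(\bb R^2)$. The Fourier transform of $g$ in $v$ is denoted by $\tilde g(u,k)$.

\begin{lemma}\label{lem:two}
Let $\ell$ be a vector supported in $\Lambda_0$, and let $J^n\rightsquigarrow g$ be real arrays. Then, in $L^1(\bb P)$,
\begin{multline*}
\int_0^t\sum_z\la\ell,\tau_z\om(s)\ra^2\Big(\sum_dJ^n_{z,d}\,\om_{z+d}(s)\Big)^2ds\\
\longrightarrow\ |\ell|^2\int_0^t\iint T_s(u)\,\mc K_k^\star T_s(u)\,|\tilde g(u,k)|^2\,\frac{du\,dk}{2\pi}\,ds .
\end{multline*}
\end{lemma}

\begin{proof}
Both sides are nonnegative quadratic forms. By \eqref{eq:lin} the left side has expectation at most $C|J^n|^2$, and the right side is at most $C\|g\|_{L^2}^2$. By density and polarization we may therefore take $J^n_{z,d}=(\ve/n)^{1/2}\psi(\frac zn)g(\ve d)$. Here $\psi\in C_c(\bb R)$, and $g$ is now a real function of one variable with $\widehat g\in C_c^\infty(\bb R)$. It is enough to prove convergence of the integrand at each fixed time $t>0$. Let $g^z(y)=\sqrt\ve\,g(\ve(y-z))$ and $Z_z=\la g^z,\om(t)\ra$. The integrand is
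\[
\frac1n\sum_z\psi(\tfrac zn)^2\,\la\ell,\tau_z\om(t)\ra^2\,Z_z^2 .
\]

\emph{Step 1: the local factor.} By \eqref{eq:lin}, $\|Z_z\|_4\le C$ and $\|Z_{z+1}-Z_z\|_4\le C\ve$. So, for fixed $l$, we may replace $\la\ell,\tau_z\om\ra^2$ by its average over the sites $z+1,\dots,z+l$, at a cost $o(1)$ in $L^1$. By \eqref{eq:quad}, this average is within $Cl^{-1/2}$ of its mean in $L^2$. By Lemma \ref{lem:cov}, the mean may be replaced by $|\ell|^2T_t(\frac zn)$. Letting $l\to\infty$ after $n\to\infty$, we are left with
\[
\frac{|\ell|^2}n\sum_z\psi(\tfrac zn)^2\,T_t(\tfrac zn)\,Z_z^2 .
\]

\emph{Step 2: concentration.} This sum is $Q_t(G)$ for a matrix $G$ with
\[
\|G\|^2\le\frac Cn\sum_z\la g^0,g^z\ra^2\le\frac C{n\ve}\to0 .
\]
By \eqref{eq:quad} we may replace it by its expectation.

\emph{Step 3: the energy of a wave packet.} Fix $S>0$. For $s\le S$ put
\[
g^z_s=e^{-s\ve^{-2}(A+R)}g^z,\qquad t_s=t-\frac s{\theta\ve^2}.
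\]
Note that $\theta\ve^2\to\infty$, so $t_s\to t$. By \eqref{eq:sde} and It\^o's isometry,
\begin{equation}\label{eq:packet}
\E[Z_z^2]=\E\big[\la g^z_S,\om(t_S)\ra^2\big]+\frac2{\ve^2}\int_0^S\sum_jr_j\,\E\big[\la B_j^\top g^z_s,\om(t_s)\ra^2\big]\,ds .
\end{equation}
We have $g^0_s(y)=\sqrt\ve\,G_s(\ve y-2s/\ve)$, where
\[
\widehat G_s(k)=\widehat g(k)\exp\Big(-s\ve^{-2}\big[\widehat R(\ve k)+2\ii(\sin(\ve k)-\ve k)\big]\Big).
\]
As $n\to\infty$, this converges to $\widehat g(k)e^{-s\rho(k)}$ in $C_c^\infty$, uniformly in $s\le S$.

Define the weights $w_y(s)=2\ve^{-2}\sum_ir_i|B_{i,y}^\top g^0_s|^2$. Since $B_{1,y}^\top$ vanishes on constants and $\gamma_n\le C\ve^2$,
\[
w_y(s)\le\frac{C_S\,\ve}{1+|\ve y-2s/\ve|^2}.
\]
Thus the weights concentrate on $y/n=2bs+o(1)$. Their total mass is
\[
\sum_yw_y(s)=\frac2{\ve^2}\la g^0_s,Rg^0_s\ra\ \longrightarrow\ \bar w(s):=\int2\rho(k)e^{-2\rho(k)s}|\widehat g(k)|^2\frac{dk}{2\pi}.
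\]
The vector $B_{i,y}^\top g^z_s$ is supported in $\Lambda_y$. So the last term of \eqref{eq:packet} equals
\[
\int_0^S\sum_yw_y(s)\Big[T_{t_s}\big(\tfrac{z+y}n\big)+O\big(\mathfrak e_{z+y}(t_s)\big)\Big]\,ds .
\]
By Lemma \ref{lem:cov} and the uniform continuity of $T$, it differs from $\int_0^S\bar w(s)T_t(\frac zn+2bs)\,ds$ by an error whose absolute value, averaged over $|z|\le Ln$, tends to zero for every $L$. By \eqref{eq:lin}, the first term of \eqref{eq:packet} is at most $C\int e^{-2\rho S}|\widehat g|^2dk+o(1)$. Letting $S\to\infty$, we may therefore replace $\E[Z_z^2]$ by $\int\mc K_k^\star T_t(\frac zn)|\widehat g(k)|^2\frac{dk}{2\pi}$. What remains is a Riemann sum for the claimed limit.
\end{proof}

We now put the bracket in the form of Lemma \ref{lem:two}. Let $F^{[z]}$ be the restriction of $F$ to $\Lambda_z\times\Lambda_z$. For $j=(i,z)$,
\begin{equation}\label{eq:split}
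\la\om,(\delta_jF)\om\ra=\la\om,(\delta_jF^{[z]})\om\ra+2\sum_{|x|\le1}(B_j\om)_{z+x}\sum_{|d|\ge2}F_{z+x,z+d}\,\om_{z+d}.
\end{equation}

The first term is negligible. Indeed, the restriction of $F^\xi$ to $\Lambda_0\times\Lambda_0$ has entries
\[
\one_{x=y}+h_p(1)\one_{x\ne y}+O\big(|p|(1+|h_p|_\infty)+|\nabla h_p(1)|\big).
\]
The operator $\delta_{1,0}$ annihilates the first two terms, and $\delta_{2,0}$ annihilates the first. For fixed $\xi$, the quantities $\theta p^2$, $\theta|\nabla h_p(1)|^2$ and $\theta\gamma_n|h_p(1)|^2$ tend to zero, by Lemma \ref{lem:asym} and \eqref{eq:hb}. The domination required in \eqref{eq:transfer} comes from \eqref{eq:hb}, here and below. So $\theta\sum_jr_j\|\delta_jF^{[z]}\|^2\to0$, and \eqref{eq:rank} applies.

For the second term, take $|x|\le1$ and $d=\lfloor v/\ve\rfloor$. Since $p/\ve\to0$, Lemma \ref{lem:asym} gives, in $L^2(dv)$,
\[
n\,\one_{|d|\ge2}\big(F^\xi_{x,d}-F^\xi_{0,d}\big)\to-xf_\xi'(v),\qquad n\ve\,\one_{|d|\ge2}F^\xi_{x,d}\to f_\xi(v).
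\]
Let $f(u,v)=\int e^{\ii\xi u}\widehat\vp(\xi)f_\xi(v)\frac{d\xi}{2\pi}$. By \eqref{eq:F} and \eqref{eq:transfer},
\[
\sqrt\theta\,\one_{|d|\ge2}(F_{z+x,z+d}-F_{z,z+d})\rightsquigarrow-x\,\partial_vf,\qquad
\sqrt{\theta\gamma_n}\,\one_{|d|\ge2}F_{z+x,z+d}\rightsquigarrow\sqrt\alpha\,f .
\]
For $i=1$ we may subtract $F_{z,z+d}$ in \eqref{eq:split}, because $\sum_x(B_{1,z}\om)_x=0$. Define $\ell_1$ and $\ell_2$ by
\[
\la\ell_1,\om\ra=\sum_xx(B_{1,0}\om)_x,\qquad\la\ell_2,\om\ra=\sum_x(B_{2,0}\om)_x .
\]
For both kinds of noise, $\lambda|\ell_1|^2=\kappa$ and $|\ell_2|^2=2$. By \eqref{eq:lin}, we have shown that
\[
\sqrt{\theta r_i}\;Q_s(\delta_{i,z}F)=2\la\ell_i,\tau_z\om(s)\ra\sum_dJ^i_{z,d}\,\om_{z+d}(s)+\text{error},
\]
where $J^1\rightsquigarrow-\sqrt\lambda\,\partial_vf$ and $J^2\rightsquigarrow\sqrt\alpha f$. The sum over $z$ of the second moments of the errors tends to zero, uniformly in $s$. By Lemma \ref{lem:two},
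\[
\la\mc M^n(\vp)\ra_t\to\frac4\pi\int_0^t\iint\rho(k)\,T_s(u)\,\mc K_k^\star T_s(u)\,|\tilde f(u,k)|^2\,du\,dk\,ds .
\]
The Fourier transform of $f_\xi$ is $-\ii\xi/(\rho(k)+\ii b\xi)$. If $b=1$, this means that $\tilde f(\cdot,k)=\mc K_k\vp-\vp$, and we obtain \eqref{eq:Gamma}. If $b=0$, then $\tilde f(\cdot,k)=-\vp'/\rho(k)$, and $\frac1\pi\int\rho^{-1}dk=D$. This proves Proposition \ref{prop:qv} for $\gamma=0$.

\subsection{The case $\gamma>0$}

Let $\mc L_\infty=\mc A+\lambda\mc S_1+\gamma\mc S_2$. Let $\nu_T$, $T\ge0$, be the centered Gaussian product measure of variance $T$. Here a test function is a local $C^2$ function which, with its first two derivatives, has polynomial growth. The next lemma is a variant of the ergodicity theorems of \cite{FFL,BS}. A Gaussian convolution replaces their entropy assumption.

\begin{lemma}\label{lem:erg}
Let $\nu$ be a translation invariant probability measure on $\bb R^{\bb Z}$ with finite moments of all orders. If $\int\mc L_\infty f\,d\nu=0$ for all test functions $f$, then $\nu$ is a mixture of the measures $\nu_T$.
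\end{lemma}

\begin{proof}
Let $\nu'$ be the law of $\om'=\om+Y$, where $\om\sim\nu$ and $Y\sim\nu_1$ are independent. Convolution with $\nu_1$ commutes with orthogonal maps, and hence with $\mc L_\infty$. So $\nu'$ satisfies the same hypothesis.

Let $p_N$ be the density of $\om'$ on $[-N,N]$, and let $U=\log p_N$. Conditioning on the coordinates of $\om'$ in this box, we have
\[
\partial_xU=-\E[Y_x\,|\,\om'],\qquad\partial_x\partial_yU={\rm Cov}(Y_x,Y_y\,|\,\om')-\one_{x=y}.
\]
These derivatives are bounded in $L^2(\nu')$, uniformly in $N$. Also $c_Ne^{-|\om'|^2}\le p_N\le1$, and Jensen's inequality gives $\frac12\E[|Y|^2\,|\,\om']\le-U$, with norms taken in the box. Thus $U$ is a test function.

Consider the terms of the identity $\int\mc L_\infty U\,d\nu'=0$. A term $\mc Y_x$ of $\mc A$ supported in the box contributes zero. A noise $j$ supported in the box contributes $-r_jI_j(p_N)$. For a Brownian noise, $I_j$ is the Fisher information along its vector field. For a Poissonian noise, $I_j$ is the relative entropy of $p_N$ with respect to its image under the exchange or flip.

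A bounded number of terms cross the boundary, and each is bounded above uniformly in $N$. For differential terms this follows from the $L^2$ bounds on the derivatives. An exchange across the boundary changes only the logarithm of the conditional density of the last coordinate given the others. That density is at most $(2\pi)^{-1/2}$, and the conditional entropy is at most $\frac12\log(2\pi e\,\E[\om_0'^2])$. This gives the upper bound.

Hence $\sum_jI_j(p_N)\le C$. Each $I_j$ decreases when we pass to a marginal containing the support of $B_j$. By translation invariance, $(N-M)I_{i,0}(p_M)\le C$ for $N>M\ge1$, so $I_{i,0}(p_M)=0$. Therefore $\nu'$ is invariant under all the rotations and reflections that make up the two noises. In particular $\int\mc Af\,d\nu'=0$ for all test functions.

If $\mc S_2$ is Brownian, we have obtained invariance under the rotations generated by the $\mc Y_x$. If it is Poissonian, $\nu'$ is invariant under the flip of all sites $x\le0$. This map conjugates $\mc A$ to $\mc A-2\mc Y_0$. So $\int\mc Y_0f\,d\nu'=0$, and the same invariance follows.

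These rotations generate the rotation group of every box. So the characteristic function of $\nu'$, and then that of $\nu$, depends only on the Euclidean norm. By Schoenberg's theorem \cite{Sch}, a continuous radial function that is positive definite in every dimension is a mixture of the functions $e^{-T|g|^2/2}$, $T\ge0$.
\end{proof}

\begin{lemma}\label{lem:one}
Let $W$ be a local homogeneous polynomial of degree four, let $\bar W=\int W\,d\nu_1$, and let $\psi\in C_c(\bb R)$. Then, in $L^1(\bb P)$,
\[
\int_0^t\frac1n\sum_z\psi(\tfrac zn)\,W(\tau_z\om(s))\,ds\ \longrightarrow\ \bar W\int_0^t\int\psi\,T_s^2\,du\,ds .
\]
\end{lemma}

\begin{proof}
Let $\psi$ be supported in $[-L,L]$. Let $\nu^n$ be the law of $\tau_z\om(s)$, averaged over $|z|\le Ln$ and $s\in[0,t]$. The proof of \eqref{eq:lin} works for every exponent, so all moments of $\nu^n$ are bounded in $n$. By Dynkin's formula, $\int\mc L_nf\,d\nu^n=O(1/\theta)$ for test functions $f$. Hence every limit point of $\nu^n$ satisfies the hypotheses of Lemma \ref{lem:erg}. The law of large numbers under each $\nu_T$ gives
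\[
\limsup_{n\to\infty}\int\Big|\frac1l\sum_{y=1}^lW(\tau_y\om)-\bar W\Big(\frac1l\sum_{y=1}^l\om_y^2\Big)^2\Big|\,d\nu^n\le Cl^{-1/2}.
\]
By the continuity of $\psi$, we may replace $W$ in the statement by its average over $l$ translates. By \eqref{eq:quad} and Lemma \ref{lem:cov}, we may then replace $\frac1l\sum_{y=1}^l\om_{z+y}(s)^2$ by $T_s(\frac zn)$, at a cost $Cl^{-1/2}+o(1)$. It remains to let $l\to\infty$.
\end{proof}

Let $V_{xy}=x\one_{x=y}-h_*(|x-y|)$, with $h_*(0)=0$, and let $V_i=\delta_{i,0}V$. The matrices $V_i$ are Hilbert--Schmidt, with trace zero and rank at most six. By Lemma \ref{lem:asym}, $n\,\delta_{i,0}F^\xi\to\ii\xi V_i$. Denote by $V_i^z$ the translate of $V_i$ by $z$. Since $\theta=n^2$, \eqref{eq:transfer} gives
\[
\sum_z\big\|\sqrt\theta\,\delta_{i,z}F-n^{-1/2}\vp'(\tfrac zn)V_i^z\big\|^2\to0 .
\]
Comparing with \eqref{eq:DF}, we find $\lambda\|V_1\|^2+\gamma\|V_2\|^2=D$. By \eqref{eq:lin}, the bracket equals, up to $o(1)$ in $L^1$,
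\[
\int_0^t\frac1n\sum_z\vp'(\tfrac zn)^2\,W(\tau_z\om(s))\,ds,\qquad W(\om)=2\lambda\la\om,V_1\om\ra^2+2\gamma\la\om,V_2\om\ra^2 .
\]
The same estimate lets us restrict $V_i$ to a finite box and cut off $\vp'$, with errors that are small uniformly in $n$. So Lemma \ref{lem:one} applies. As the $V_i$ have trace zero, $\bar W=4\lambda\|V_1\|^2+4\gamma\|V_2\|^2=4D$. This proves Proposition \ref{prop:qv} for $\gamma>0$.

\end{document}
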